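\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bA}{\mathbb A}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\tM}{\widetilde M}
\newcommand{\tW}{\widetilde W}
\newcommand{\tcW}{\widetilde{\mathcal W}}
\newcommand{\degg}{\le_{\rm deg}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\DeclareMathOperator{\Gr}{Gr}
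\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\rk}{rk}

\title{Flatness of principal quiver Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projective and an injective representation of a Dynkin quiver define a family of quiver Grassmannians. We determine the flat locus and the flat irreducible locus of this family, for every Dynkin quiver and every choice of the two representations. Both loci are given by explicit inequalities on dimensions of homomorphism spaces. All flat fibres are reduced, and the irreducible ones have rational singularities. As a consequence, we prove the conjectures of Fedotov and Feigin on the existence of deepest degenerations and correct their conjectural flatness criterion.
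\end{abstract}

\maketitle

\section{Introduction}

The quiver Grassmannian $\Gr_\be(M)$ is the projective scheme of subrepresentations of dimension vector $\be$ in a complex representation $M$ of a quiver $Q$. When $M$ moves in its representation space, these schemes form a family. One wants to know where the family is flat and what the flat fibres look like.

We answer these questions in the PrIncipal case. Thus $Q$ is Dynkin, $P$ is projective, $I$ is injective, and
\[
\be=\bdim P,\qquad \bdim M=\bdim P+\bdim I .
\]
Write $[X,Y]=\dim\Hom_Q(X,Y)$. The family is flat exactly over those $M$ for which $\Gr_\be(M)$ has the expected dimension $[P,I]$. The fibre over $P\oplus I$ is irreducible and normal of this dimension \cite{CFR12}. For linear degenerations of complete and partial flag varieties, where $Q$ is equioriented of type $A$, the flat locus and the flat irreducible locus were found in \cite{CFFFR17,CFFFR20}.

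For general $Q$, Cerulli Irelli, Feigin and Reineke \cite{CFR26} proved the following extremality theorem: if $P$ and $I$ have full support, then $\Gr_\be(M)$ is irreducible of dimension $[P,I]$ if and only if $M$ degenerates to $P\oplus I$. They left the description of the flat locus open. Conjectures about it, in types $A$ and $D$, were made by Fedotov and Feigin \cite{FedFe25}.

Our description uses one definition. We call a non-projective indecomposable representation $U$ \emph{admissible} if $U$ is a quotient of $P$ and its Auslander--Reiten translate $\tau U$ embeds into $I$. In Theorems \ref{A} and \ref{B} there is no assumption on $P$ and $I$.

\begin{theoremA}\label{A}
The following are equivalent:
\begin{enumerate}
\item $\dim\Gr_\be(M)=[P,I]$;
\item $[U,M]\le [U,I]+1$ for every admissible $U$;
\item $\Gr_\be(M)$ is a reduced local complete intersection, and for every $n\ge1$ its space of $\bC[t]/(t^n)$-points has dimension $n[P,I]$.
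\end{enumerate}
\end{theoremA}

The last condition is the jet-theoretic form of log canonicity, cf.\ \cite{EM04}. Let $M^1$ be obtained from $P\oplus I$ by replacing with zero all maps that start or end at a vertex where $P$ or $I$ vanishes.

\begin{theoremA}\label{B}
The following are equivalent:
\begin{enumerate}
\item $\Gr_\be(M)$ is irreducible of dimension $[P,I]$;
\item $[U,M]\le [U,I]$ for every admissible $U$;
\item $M$ degenerates to $M^1$;
\item $\Gr_\be(M)$ is a normal variety of dimension $[P,I]$ with rational singularities.
\end{enumerate}
\end{theoremA}

For $P$ and $I$ of full support, the equivalence of (1) and (3) is the theorem of \cite{CFR26}, of which we obtain a new proof. The general form of $M^1$ was predicted in \cite[\S4]{FedFe25}. Rational singularities were known for the degenerate flag varieties of type $A$ \cite{FeFi13}.

It is shown in \cite[\S5]{CFR26} that $\dim\Gr_\be(M)=[P,I]$ if the inequality of Theorem \ref{A}(2) holds for \emph{all} non-projective indecomposables. The converse was conjectured in \cite[\S1]{FedFe25}, in dual form, under suitable assumptions in types $A$ and $D$. In type $D$ it fails (Example \ref{exD}), so the restriction to admissible $U$ is needed. In type $A$ we confirm it, together with the conjectured existence of a deepest flat degeneration.

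\begin{theoremA}\label{C}
Let $Q$ be of type $A$, with any orientation. For all $P$ and $I$ there is an explicit representation $M^2$ such that $\dim\Gr_\be(M)=[P,I]$ if and only if $M$ degenerates to $M^2$. If $P$ and $I$ have full support, this happens if and only if $[U,M]\le[U,I]+1$ for all non-projective indecomposables $U$.
\end{theoremA}

We also prove cohomology vanishing on the whole flat locus, and we answer both questions on boundary representations asked in \cite[\S5]{CFR26}. We do not treat non-principal dimension vectors, or the conjectures of \cite{FedFe25} on Pl\"ucker ideals and algebras.

The idea of the proof is to replace $\Gr_\be(M)$ by the affine scheme of complexes $P\to M\to I$. Its equations are bilinear, so its dimension can be computed from the transposed equations, and this is where admissible representations appear. The scheme of complexes may be too small to detect the dimension of $\Gr_\be(M)$. We therefore bound its jets of all orders and carry the bound across a small resolution, using results of Ein, Musta\c t\u a and Yasuda \cite{EM04,EMY03,Mu01}. Counting solutions of bilinear equations through their transposes is familiar from Crawley-Boevey's work on moment maps \cite{CB01}. Jets were applied to quiver moment maps by Budur \cite{Bu21} and Vernet \cite{Ve22}.

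Section \ref{sec:prelim} contains notation and elementary facts. The variety of complexes is introduced in Section \ref{sec:complexes}, and its jets are estimated in Section \ref{sec:jets}. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:loci}, and Theorem \ref{C} in Section \ref{sec:typeA}. Section \ref{sec:boundary} concerns the boundary representations, and Section \ref{sec:examples} gives examples.

\section{Preliminaries}\label{sec:prelim}

We allow $Q$ to be a disjoint union of Dynkin quivers; see \cite{ASS06} for background. The simple, indecomposable projective and indecomposable injective representations at a vertex $i$ are $S_i$, $P_i$ and $I_i$. We put $[X,Y]^1=\dim\Ext^1_Q(X,Y)$, so that the Euler form is $\langle X,Y\rangle=[X,Y]-[X,Y]^1$. The number of indecomposable summands of $X$ is $s(X)$. We write $M\degg N$ if $M$ degenerates to $N$. For representations of equal dimension vector, this is equivalent to $[X,M]\le[X,N]$ for all $X$ \cite{Bo96}.

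Subrepresentations of projectives are projective, and quotients of injectives are injective. Hence a representation without projective summands has no non-zero map to a projective one. If $K$ is projective and $J$ is injective, then
\begin{equation}\label{eq:supp}
[K,J]=0\quad\Longrightarrow\quad K \text{ and } J \text{ have disjoint supports.}
\end{equation}
Indeed, if $K_i\ne0\ne J_i$, then $K$ has a summand $P_k$ with a path from $k$ to $i$, and $J_k$ surjects onto $J_i$.

There are finitely many indecomposables, and each has endomorphism ring $\bC$. We fix a total order on them such that
\begin{equation}\label{eq:order}
[U,U']\ne0\ \Rightarrow\ U\le U',\qquad [U,U']^1\neq0\ \Rightarrow\ U'<U .
\end{equation}
In the minimal projective resolution $0\to P^1(V)\to P^0(V)\to V\to0$, the multiplicity of $P_i$ in $P^0(V)$ is $[V,S_i]$, and its multiplicity in $P^1(V)$ is $[V,S_i]^1$.

\begin{lem}\label{lem:dir}
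If $U$ is indecomposable, then $[P^0(U),P^1(U)]=0$.
\end{lem}

\begin{proof}
Otherwise there is a path from $j$ to $i$ with $[U,S_j]^1\ne0$ and $[U,S_i]\ne0$. Every arrow $k\to l$ gives $S_l<S_k$. Thus $U\le S_i\le S_j<U$, which is absurd.
\end{proof}

From now on we fix
\[
P=\bigoplus_iP_i^{a_i},\qquad I=\bigoplus_iI_i^{b_i},\qquad \Pi=\bigoplus_iP_i^{b_i},
\]
and put $\be=\bdim P$, $\bff=\bdim I$, $\bd=\be+\bff$ and $c=[P,I]=\langle\be,\bff\rangle$. Then $[\Pi,X]=[X,I]$ for all $X$, and
\begin{equation}\label{eq:ab}
a_j=e_j-\sum_{i\to j}e_i,\qquad b_i=f_i-\sum_{i\to j}f_j .
\end{equation}
Since $[S_i,\tau U]=[U,S_i]^1$, a non-projective indecomposable $U$ is admissible if and only if
\[
[U,S_i]\le a_i\quad\text{and}\quad [U,S_i]^1\le b_i\qquad\text{for all } i.
\]
Equivalently, $P^0(U)$ is a summand of $P$ and $P^1(U)$ is a summand of $\Pi$. We abbreviate
\[
\delta_M(V)=[V,M]-[V,I].
\]

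Let $R$ be the representation space of dimension vector $\bd$, and put $r=\dim R$. The universal quiver Grassmannian $\cG=\{(M,N):M\in R,\ N\in\Gr_\be(M)\}$ is a vector bundle over $\prod_i\Gr(e_i,d_i)$, so it is smooth and irreducible of dimension $r+c$. The scheme $\Gr_\be(M)$ is the fibre of $\pi:\cG\to R$ over $M$. All its components have dimension at least $c$. If its dimension is $c$, then it is a local complete intersection and $\pi$ is flat along it.

\begin{lem}\label{lem:nonempty}
$\Gr_\be(M)$ is non-empty for every $M\in R$.
\end{lem}

\begin{proof}
Choose the subspaces $N_j$ one at a time, following the arrows. The images of the $N_i$ with $i\to j$ span a space of dimension at most $e_j$ by \eqref{eq:ab}, so $N_j$ can be chosen to contain them.
\end{proof}

Let $Q'$ be the full subquiver on the vertices with $e_if_i\ne0$, and let a prime denote restriction to $Q'$. Then $P'$ and $I'$ are a projective and an injective representation of $Q'$ with full support. For a representation $X$ of $Q'$ of dimension vector $\bd'$, put $X^+=X\oplus\bigoplus_{i\notin Q'}S_i^{d_i}$. In particular, $M^1=(P'\oplus I')^+$.

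\begin{lem}\label{lem:support}
We have $\Gr_\be(M)=\Gr_{\be'}(M')$ and $[P',I']=c$. Moreover, $M\degg X^+$ if and only if $M'\degg X$.
\end{lem}

\begin{proof}
For $i\notin Q'$, the Grassmannian $\Gr(e_i,d_i)$ is a point. For an arrow $i\to j$, we have $e_i\le e_j$ and $f_i\ge f_j$. So if the arrow is not in $Q'$, then $e_if_j=0$, and the arrow imposes no equation. This proves the first two claims.

Degenerations restrict to $Q'$. Conversely, since $Q$ is a forest, scaling the arrows outside $Q'$ preserves the isomorphism class of $M$. Hence $M\degg(M')^+$, and the last claim follows.
\end{proof}

\section{The variety of complexes}\label{sec:complexes}

For every $M\in R$ we identify
\[
\Hom_Q(P,M)=\bX:=\bigoplus_i(\bC^{d_i})^{a_i},\qquad
\Hom_Q(M,I)=\bY:=\bigoplus_i\big((\bC^{d_i})^*\big)^{b_i}.
\]
Put $w=\dim\bX+\dim\bY-c=[P,P]+[I,I]+c$. In $\bA=R\times\bX\times\bY$, consider the closed subscheme
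\[
\cW=\{(M,x,y): yx=0\},
\]
which is defined by $c$ equations. Consider also
\[
\tcW=\{(M,N,x,y):(M,N)\in\cG,\ \im x\subset N\subset\ker y\}.
\]
This is a vector bundle over $\cG$ with fibre $\Hom_Q(P,N)\oplus\Hom_Q(M/N,I)$, of rank $w-c$. So $\tcW$ is smooth and irreducible of dimension $r+w$. Forgetting $N$ defines a projective morphism $\sigma:\tcW\to\cW$.

We write $W(M)$ and $\tW(M)$ for the scheme-theoretic fibres over $M\in R$. Thus $\tW(M)$ is a vector bundle of rank $w-c$ over $\Gr_\be(M)$. Let $\cW^\circ\subset\cW$ be the open subset where, at each vertex $i$, either $x_i$ is injective or $y_i$ is surjective.

\begin{prop}\label{prop:small}
The scheme $\cW$ is a normal irreducible complete intersection of codimension $c$ in $\bA$. The map $\sigma$ is surjective, is an isomorphism over $\cW^\circ$, and contracts no divisor. In particular, $K_{\tcW/\cW}=0$.
\end{prop}

\begin{proof}
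Let $(M,x,y)\in\cW$. Then $K=\ker x$ is projective, $J=\coker y$ is injective, and $H=\ker y/\im x$ has dimension vector $\bdim K+\bdim J$. The points of the fibre of $\sigma$ correspond to those of $\Gr_{\bdim K}(H)$, which is non-empty by Lemma \ref{lem:nonempty} applied to $K$ and $J$. So $\sigma$ is surjective, and $\cW$ is irreducible of dimension at most $r+w=\dim\bA-c$. Therefore $\cW$ is a complete intersection.

Let $\cW'\subset\cW^\circ$ be the open subset where $x$ is injective or $y$ is surjective. If $x$ is injective, then $y\mapsto yx$ maps onto $\Hom_Q(P,I)$. The dual statement holds if $y$ is surjective. Hence $\cW'$ is smooth.

Next, $\tcW$ is a bundle over $\prod_i\Gr(e_i,d_i)$ whose fibre is a product of three affine spaces. The first parametrizes a representation $N$ of dimension vector $\be$ with a map $x:P\to N$. The second parametrizes a representation $L$ of dimension vector $\bff$ with a map $y:L\to I$. The third parametrizes the off-diagonal blocks of $M$. Non-injectivity of $x$ is a proper closed condition on the first factor, and non-surjectivity of $y$ is a proper closed condition on the second. So the complement of $\sigma^{-1}(\cW')$ has codimension at least two, and the same holds for the complement of $\cW'$. By Serre's criterion, $\cW$ is normal.

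Over $\cW^\circ$ each $N_i$ is forced to be $\im x_i$ or $\ker y_i$. So $\sigma$ is bijective there, and it is an isomorphism there by Zariski's main theorem.
\end{proof}

\section{Jets and admissible representations}\label{sec:jets}

Fix $M\in R$ and $n\ge1$, and put $\Lambda=\Lambda_n=\bC[t]/(t^n)$ and $X_\Lambda=X\otimes\Lambda$. A \emph{lift} of $M$ is a point $\tM\in R(\Lambda)$ with constant term $M$. It is a representation of $Q$ in free $\Lambda$-modules, and
\[
\Hom_{\Lambda Q}(P_\Lambda,\tM)=\bX_\Lambda,\qquad\Hom_{\Lambda Q}(\tM,I_\Lambda)=\bY_\Lambda .
\]
All dimensions are taken over $\bC$, and $\dim\emptyset=-\infty$. Define
\begin{align*}
W(\tM)&=\{(x,y)\in\bX_\Lambda\times\bY_\Lambda: yx=0\},\\
D(\tM)&=\{(x,\phi)\in\bX_\Lambda\times\Hom_{\Lambda Q}(\Pi_\Lambda,P_\Lambda): x\phi=0,\ \phi\ne0\},\\
\varepsilon(\tM)&=\dim D(\tM)-n\dim\bX .
\end{align*}
Let $\kappa(x)$ be the dimension of the cokernel of the map $\bY_\Lambda\to\Hom_{\Lambda Q}(P_\Lambda,I_\Lambda)$, $y\mapsto yx$.

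\begin{lem}\label{lem:transpose}
We have $\dim W(\tM)=nw$ if and only if $\varepsilon(\tM)\le0$. The set $W(\tM)$ is irreducible of dimension $nw$ if and only if $\varepsilon(\tM)<0$, and in this case $\kappa(x)=0$ for general $x$.
\end{lem}

\begin{proof}
For a representation $X$ in free $\Lambda$-modules, the spaces $\Hom_{\Lambda Q}(\Pi_\Lambda,X)=\bigoplus_i X_i^{b_i}$ and $\Hom_{\Lambda Q}(X,I_\Lambda)$ are dual over $\Lambda$, naturally in $X$. Taking the coefficient of $t^{n-1}$ makes them dual over $\bC$. So $\phi\mapsto x\phi$ is the transpose of $y\mapsto yx$, and its kernel has dimension $\kappa(x)$.

Let $\bX^{(k)}\subset\bX_\Lambda$ be the locus where $\kappa=k$. Over it, $W(\tM)$ is a vector bundle of total dimension $nw+k-\operatorname{codim}\bX^{(k)}$. On the other hand,
\[
\varepsilon(\tM)=\max_{k\ge1}\big(k-\operatorname{codim}\bX^{(k)}\big).
\]
Every component of $W(\tM)$ has dimension at least $nw$, since there are $nc$ equations. This gives the first claim. If $\varepsilon(\tM)<0$, then the part over the open set $\bX^{(0)}$ is dense, so $W(\tM)$ is irreducible.

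Conversely, let $W(\tM)$ be irreducible of dimension $nw$. It surjects onto $\bX_\Lambda$, so the general value of $\kappa$ is $0$. The part where $\kappa\ge1$ is then a proper closed subset, and hence $\varepsilon(\tM)<0$.
\end{proof}

In what follows, we regard a $\Lambda Q$-module as a complex representation of $Q$ with a nilpotent endomorphism $t$. Direct summands, the function $s$ and square brackets refer to the underlying representation of $Q$. The next lemma is the reason why jets of all orders are controlled by the same representations.

\begin{lem}\label{lem:coker}
Let $C$ be the cokernel of a map $\phi\in\Hom_{\Lambda Q}(\Pi_\Lambda,P_\Lambda)$.
\begin{enumerate}
\item Every non-projective indecomposable summand of $C$ is admissible.
\item $\dim\Hom_{\Lambda Q}(C,\tM)\le[C,M]$ for every lift $\tM$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C=\bigoplus_UU\otimes E_U$, with $U$ running over the indecomposables. By \eqref{eq:order}, each sum $\bigoplus_{U'\ge U}U'\otimes E_{U'}$ is stable under $t$. On the successive quotient $U\otimes E_U$, the operator $t$ acts through a nilpotent endomorphism of $E_U$. Choose a $t$-stable complete flag in each $E_U$. We obtain a filtration of $C$ by $\Lambda Q$-submodules which splits over $Q$. Its quotients are the indecomposable summands of $C$, and $t$ acts on each of them by zero.

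For such a quotient $U$ we have $\Hom_{\Lambda Q}(U,\tM)=\Hom_Q(U,t^{n-1}\tM)\cong\Hom_Q(U,M)$. So (2) follows from left exactness.

Since the filtration splits over $Q$, the spaces $\Hom_Q(U,S_i)$ and $\Ext^1_Q(U,S_i)$ are subquotients of the $\Lambda$-modules $\Hom_Q(C,S_i)$ and $\Ext^1_Q(C,S_i)$, and they are killed by $t$. Now
\[
\Hom_Q(C,S_i)\subset\Hom_Q(P_\Lambda,S_i)\cong\Lambda^{a_i},
\]
and $\Ext^1_Q(C,S_i)$ is a quotient of
\[
\Hom_Q(\im\phi,S_i)\subset\Hom_Q(\Pi_\Lambda,S_i)\cong\Lambda^{b_i}.
\]
A subquotient of $\Lambda^k$ is generated by $k$ elements, so it has dimension at most $k$ if it is killed by $t$. Hence $[U,S_i]\le a_i$ and $[U,S_i]^1\le b_i$.
\end{proof}

Given $\phi$, decompose its cokernel as $C=V\oplus C'$, where $C'$ is projective and $V$ has no projective summand. Since $[V,C']=0$, the subrepresentation $V$ is canonical and stable under $t$. Let $K=\im\phi$, and let $K'\subset P_\Lambda$ be the preimage of $V$. Then $K\subset K'$ are $t$-stable projective representations of $Q$, and $P_\Lambda\cong K'\oplus C'$ over $Q$. Therefore
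\begin{gather*}
[C,M]=[V,M]+n[P,M]-[K',M],\qquad [K',M]=[K',P]+[K',I],\\
[\Pi,K]=[K,I]=[K',I]-[V,I].
\end{gather*}
Together these give
\begin{equation}\label{eq:count}
[K',P]+[\Pi,K]+[C,M]=n\dim\bX+\delta_M(V).
\end{equation}

\begin{prop}\label{prop:upper}
If $\delta_M(U)\le1$ for all admissible $U$, then $\varepsilon(\tM)\le0$ for all $n$ and all lifts $\tM$. If $\delta_M(U)\le0$ for all admissible $U$, then $\varepsilon(\tM)<0$ for all $n$ and all lifts $\tM$.
\end{prop}

\begin{proof}
Let $\phi\neq0$. As a pair of representations of $Q$, the inclusion $K\subset K'$ is a projective resolution of $V$. It is thus the direct sum of a pair $K''\subset K''$ and of the pairs $P^1(U)\subset P^0(U)$, where $U$ runs over the indecomposable summands of $V$. In particular, only finitely many isomorphism types of pairs occur. Fix one of them, with a model $K\subset K'$. It determines $V$ and $C$ as representations of $Q$. We bound the dimension of the set $T$ of all $\phi$ of this type.

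Let $B=\{u\in\End_Q(K'):uK\subset K\}$. This algebra is non-zero and contains $s(V)$ non-zero orthogonal idempotents. If $B/\operatorname{rad}B=\prod_k\operatorname{Mat}_{m_k}(\bC)$, then the nilpotent elements of $B$ have codimension $\sum_k m_k$, and
\[
\sum_km_k\ \ge\ s':=\max(s(V),1).
\]
Consider the variety of triples $(u,\iota,\psi)$ such that
\begin{itemize}
\item $u\in B$ is nilpotent,
\item $\iota\in\Hom_Q(K',P_\Lambda)$ is injective and $\iota u=t\iota$,
\item $\psi\in\Hom_Q(\Pi,K)$.
\end{itemize}
Writing $\iota=\sum_k t^k\iota_k$, we have $\iota_{k-1}=\iota_ku$. So $\iota$ is determined by $u$ and $\iota_{n-1}\in\Hom_Q(K',P)$. The variety of triples therefore has dimension at most
\[
\dim B-s'+[K',P]+[\Pi,K].
\]
Send a triple to $\iota\psi\in\Hom_Q(\Pi,P_\Lambda)=\Hom_{\Lambda Q}(\Pi_\Lambda,P_\Lambda)$. The image of this map contains $T$. The map is invariant under the action $g(u,\iota,\psi)=(gug^{-1},\iota g^{-1},g\psi)$ of $B^\times$, and this action is free because $\iota$ is injective. Hence
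\[
\dim T\le[K',P]+[\Pi,K]-s'.
\]

For $\phi\in T$, the solutions of $x\phi=0$ form the space $\Hom_{\Lambda Q}(C,\tM)$, which has dimension at most $[C,M]$ by Lemma \ref{lem:coker}(2). By \eqref{eq:count}, the part of $D(\tM)$ over $T$ has dimension at most
\[
n\dim\bX+\delta_M(V)-s'.
\]
All indecomposable summands of $V$ are admissible by Lemma \ref{lem:coker}(1). So $\delta_M(V)\le s(V)\le s'$ under the first assumption, and $\delta_M(V)\le0<s'$ under the second.
\end{proof}

\begin{prop}\label{prop:lower}
For $n=1$ and every admissible $U$, we have $\varepsilon(M)\ge\delta_M(U)-1$.
\end{prop}

\begin{proof}
Take $K=P^1(U)\subset K'=P^0(U)$, and let $B$ be as above. The map $B\to\End_Q(U)$ is surjective with kernel $\Hom_Q(K',K)$. So $B=\bC$ by Lemma \ref{lem:dir}.

Since $U$ is admissible, the pairs consisting of a split injection $\iota:K'\to P$ and a surjection $\psi:\Pi\to K$ form a non-empty open subset of $\Hom_Q(K',P)\times\Hom_Q(\Pi,K)$. The map $\phi=\iota\psi$ is non-zero and has cokernel $C=U\oplus C'$, with $C'$ projective. It determines $\iota(K)$ and $\iota(K')$, so it determines $(\iota,\psi)$ up to $B^\times$. These $\phi$ therefore form a set of dimension $[K',P]+[\Pi,K]-1$. For each of them, the solutions of $x\phi=0$ form a space of dimension $[C,M]$. Now apply \eqref{eq:count}.
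\end{proof}

\section{The two loci}\label{sec:loci}

Let $X$ be a normal local complete intersection variety and $Z\subsetneq X$ a non-empty closed subset. Let $Y=\sum_i q_iY_i$, with $q_i\ge0$ and proper closed subschemes $Y_i\subset X$. The minimal log discrepancy $\mld(Z;X,Y)$ is the infimum of the log discrepancies of $(X,Y)$ along all divisors over $X$ with centre in $Z$. We use the following four results.

\begin{enumerate}
\item[(J1)] \cite[Theorem 2.6]{EMY03} Let $X$ be smooth and $\eta\ge0$. Then $\mld(Z;X,Y)\ge\eta$ if and only if, for all integers $m_i\ge0$, the set of arcs with origin in $Z$ and with order at least $m_i$ along each $Y_i$ has codimension at least $\sum_i q_im_i+\eta$.
\item[(J2)] \cite[Corollary 3.2]{EM04} If $X$ is a closed subvariety of codimension $k$ in a smooth variety $A$, then $\mld(Z;X,Y)=\mld(Z;A,Y+kX)$.
\item[(J3)] \cite[Proposition 1.3]{EMY03} If $\sigma:\widetilde X\to X$ is a resolution with $K_{\widetilde X/X}=0$, then $\mld(Z;X,Y)=\mld(\sigma^{-1}Z;\widetilde X,\sigma^{-1}Y)$.
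\item[(J4)] \cite[Theorem 0.1]{Mu01} A local complete intersection variety, not assumed normal, whose jet schemes are all irreducible is normal and has rational singularities.
\end{enumerate}

\begin{prop}\label{prop:transfer}
Assume $r,c>0$. Let $Z\subset W(M)$ be closed and non-empty, and let $\eta\in\{0,1\}$. Suppose that, for all $n$ and all lifts $\tM$, the points of $W(\tM)$ with constant term in $Z$ form a set of dimension at most $nw-\eta$. Then, for all $n$, the $\Lambda_n$-points of $\tW(M)$ with origin in $\sigma^{-1}Z$ form a set of dimension at most $nw-\eta$.
\end{prop}

\begin{proof}
Consider the arcs $(\tM,x,y)$ in $\bA$ which have origin in $Z$, order at least $m$ along $W(M)$, and order at least $n$ along $\cW$. Since $Z\subset W(M)\subset\cW$, we may assume $m,n\ge1$. Such an arc satisfies $\tM\equiv M\bmod t^m$, which is a condition of codimension $rm$ on $\tM$. For each fixed $\tM$, the truncation of $(x,y)$ modulo $t^n$ lies in $W(\tM\bmod t^n)$ and has constant term in $Z$. By assumption, this is a condition of codimension at least $cn+\eta$ on $(x,y)$. So these arcs have codimension at least $rm+cn+\eta$.

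By (J1), (J2), (J3) and Proposition \ref{prop:small},
\[
\eta\le\mld\big(Z;\bA,rW(M)+c\cW\big)=\mld\big(Z;\cW,rW(M)\big)=\mld\big(\sigma^{-1}Z;\tcW,r\tW(M)\big).
\]
Now apply (J1) to the smooth variety $\tcW$. It shows that the set in the statement has codimension at least $rn+\eta$ in $\tcW(\Lambda_n)$, which has dimension $n(r+w)$.
\end{proof}

If $r=0$ or $c=0$, then $\Gr_\be(M)=\prod_i\Gr(e_i,d_i)$; for $c=0$ this follows from \eqref{eq:supp} and Lemma \ref{lem:nonempty}. In these cases the geometric conclusions below are obvious, so we may assume $r,c>0$ when proving them. We also note that $\tW(M)(\Lambda_n)$ is a locally trivial bundle over $\Gr_\be(M)(\Lambda_n)$ with fibre $\bC^{n(w-c)}$. All components of $\tW(M)(\Lambda_n)$ have dimension at least $nw$, because $\tW(M)$ is cut out by $r$ equations in $\tcW$.

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (3) implies (1). Assume (1). Then $\dim\tW(M)=w$, and so $\dim W(M)=w$ because $\sigma$ is surjective. Lemma \ref{lem:transpose} gives $\varepsilon(M)\le0$, and Proposition \ref{prop:lower} gives (2).

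Assume (2). By Proposition \ref{prop:upper} and Lemma \ref{lem:transpose}, we have $\dim W(\tM)=nw$ for all $n$ and all lifts. Proposition \ref{prop:transfer}, with $Z=W(M)$ and $\eta=0$, yields $\dim\tW(M)(\Lambda_n)=nw$. Hence $\dim\Gr_\be(M)(\Lambda_n)=nc$ for all $n$. The case $n=1$ shows that $\Gr_\be(M)$ is a local complete intersection of pure dimension $c$. The case $n=2$ shows that the tangent space at a general point of each component has dimension $c$. So $\Gr_\be(M)$ is generically smooth and Cohen--Macaulay, hence reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Clearly (4) implies (1). Assume (1). Then $\tW(M)$ is irreducible of dimension $w$, and so is its image $W(M)$. Lemma \ref{lem:transpose} gives $\varepsilon(M)<0$, and Proposition \ref{prop:lower} gives (2).

Assume (2). By Proposition \ref{prop:upper} and Lemma \ref{lem:transpose}, every $W(\tM)$ is irreducible of dimension $nw$. Let $Z\subset W(M)$ be the closed subset where $\kappa(x)\ge1$; it contains $(0,0)$. Its complement is a vector bundle over a non-empty open subset of $\bX$, so it is smooth and irreducible of dimension $w$.

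If $\kappa(x)=0$, then every map $P\to I$ factors through $x$. As $I$ is injective, this forces $[\ker x,I]=0$. By \eqref{eq:supp},
\begin{equation}\label{eq:inj}
\kappa(x)=0\quad\Longrightarrow\quad x_i\text{ is injective whenever } f_i>0 .
\end{equation}
Hence $W(M)\setminus Z\subset\cW^\circ$, and $\tW(M)\setminus\sigma^{-1}Z\cong W(M)\setminus Z$.

Every $W(\tM)$ contains the constant points $(x,0)$ with $\kappa(x)=0$. So its points with constant term in $Z$ form a proper closed subset, and Proposition \ref{prop:transfer} applies with $\eta=1$. It shows that no component of $\tW(M)(\Lambda_n)$ lies over $Z$. The jets of the smooth irreducible variety $\tW(M)\setminus\sigma^{-1}Z$ are therefore dense. Thus $\Gr_\be(M)(\Lambda_n)$ is irreducible for every $n$. By Theorem \ref{A}, $\Gr_\be(M)$ is a reduced local complete intersection of dimension $c$. Now (J4) gives (4).

It remains to compare (1) and (3). By Lemma \ref{lem:support} we may assume that $P$ and $I$ have full support, so that $M^1=P\oplus I$. If $M\degg P\oplus I$, then $[U,M]\le[U,P\oplus I]=[U,I]$ for all admissible $U$. So (2) holds, and hence (1).

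Conversely, assume (1), so that $W(M)$ is irreducible of dimension $w$. By Lemma \ref{lem:transpose} and \eqref{eq:inj}, a general $x\in\bX$ is injective. Passing to the opposite quiver, a general $y\in\bY$ is surjective. Since $W(M)$ is irreducible and surjects onto both $\bX$ and $\bY$, its general point is an exact sequence $0\to P\to M\to I\to0$. Hence $M\degg P\oplus I$.
\end{proof}

The small resolution has a further consequence, suggested in \cite[\S1]{FedFe25} for multiplicity-free $P$ and $I$. See \cite{FeFi13,CFFFR20} for Borel--Weil theorems in equioriented type $A$. Let $\mathcal N_i$ be the tautological bundles on $\cG$.

\begin{cor}
Let $\cL=\bigotimes_i(\det\mathcal N_i^*)^{m_i}$ with all $m_i\ge0$. For $M$ in the flat locus, $H^p(\Gr_\be(M),\cL)=0$ for all $p>0$, and $\dim H^0(\Gr_\be(M),\cL)$ does not depend on $M$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:small}, the canonical bundle of $\tcW$ is trivial. The pull-back of $\cL$ to $\tcW$ is globally generated, and $\sigma$ is projective and birational. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM87} therefore gives $R^p\sigma_*\cL=0$ for $p>0$. Since $\cW$ is affine, $H^p(\tcW,\cL)=0$. This space contains $H^p(\cG,\cL)$ as a direct summand, and $R$ is affine, so $R^p\pi_*\cL=0$ for $p>0$. Now apply cohomology and base change over the flat locus, which is open in $R$ and hence connected.
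\end{proof}

\section{Type A}\label{sec:typeA}

Let $Q$ be of type $A$. In the next two lemmas, $P$ and $I$ have full support. Thus $a_i>0$ at every source and $b_i>0$ at every sink.

\begin{lem}\label{lem:enlarge}
For every non-projective indecomposable $U$ there is an admissible $U'$ with $\delta_M(U')\ge\delta_M(U)$.
\end{lem}

\begin{proof}
It suffices to show that if $U$ is not admissible, then some non-projective indecomposable $U'$ with larger support satisfies $\delta_M(U')\ge\delta_M(U)$. The support of $U$ is an interval, and $[U,S_j]$ and $[U,S_j]^1$ are at most $1$ for all $j$.

Suppose first that $[U,S_j]=1$ and $a_j=0$. Then $j$ is not a source. It is not a sink either, for otherwise $U=S_j$ would be projective. So there is exactly one arrow $i\to j$. The vertex $i$ is outside the support of $U$, and $e_i=e_j$ by \eqref{eq:ab}. Put $F=P_i/P_j$, and let $U'$ be the indecomposable supported on the union of the supports of $U$ and $F$. There is an exact sequence $0\to U\to U'\to F\to0$, so $U'$ is not projective. Since $\langle F,M\rangle=d_i-d_j=f_i-f_j=[F,I]$, we get
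\[
[U',M]\ge[U,M]+\langle F,M\rangle=[U,M]+[U',I]-[U,I].
\]

Suppose next that $[U,S_j]^1=1$ and $b_j=0$. Then $j$ is not a sink, so at most one arrow ends at $j$. Hence $j$ is outside the support of $U$, and there is an arrow from this support to $j$. Let $U'$ be the indecomposable obtained by adding $j$ to the support. It is not projective, since an arrow leaves its support at $j$. The sequence $0\to S_j\to U'\to U\to0$ gives $[U',M]\ge[U,M]$ and $[U',I]=[U,I]+b_j=[U,I]$.
\end{proof}

For a non-projective indecomposable $U$, let $0\to\tau U\to E_U\to U\to0$ be the almost split sequence. Below, $U$ runs over all non-projective indecomposables.

\begin{lem}\label{lem:M2}
There is a representation $M^2$ of dimension vector $\bd$ such that
\[
M^2\oplus\bigoplus_UE_U\ \cong\ P\oplus I\oplus\bigoplus_U(U\oplus\tau U).
\]
It satisfies $\delta_{M^2}(U)=1$ for all $U$.
\end{lem}

\begin{proof}
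Let $X$ be indecomposable. Its multiplicity $k$ in $\bigoplus_U E_U$ is the number of arrows from $X$ to non-projective vertices of the Auslander--Reiten quiver, so $k\le2$. If $X=P_i$, then $k$ is at most the number of arrows of $Q$ starting at $i$. If $X=I_j$, then $k$ is at most the number of arrows ending at $j$. We check that $X$ occurs at least $k$ times on the right-hand side.

If $X$ is neither projective nor injective, it occurs twice in $\bigoplus_U(U\oplus\tau U)$. If it is exactly one of the two, it occurs there once. In that case $k=2$ forces $X=P_i$ with $i$ a source, or $X=I_j$ with $j$ a sink, and then $X$ also occurs in $P\oplus I$. If $X$ is both projective and injective, then $Q$ is equioriented, $k\le1$, and $X$ occurs in $P$. So $M^2$ exists.

The last claim holds because $[X,U\oplus\tau U]-[X,E_U]$ equals $1$ for $X\cong U$ and $0$ for every other indecomposable $X$.
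\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $P$ and $I$ have full support. By Theorem \ref{A} and Lemma \ref{lem:enlarge}, $\dim\Gr_\be(M)=c$ if and only if $\delta_M(U)\le1$ for all non-projective indecomposables $U$. By Lemma \ref{lem:M2} and Bongartz's criterion, this means $M\degg M^2$. In general, apply this to each connected component of $Q'$ and use Lemma \ref{lem:support}.
\end{proof}

\section{The boundary representations}\label{sec:boundary}

Let $Q$ be any Dynkin quiver, and let $P$ and $I$ have full support. We recall some results of \cite[\S\S3--4]{CFR26}. A non-projective indecomposable $U$ is called \emph{almost projective} if all its proper subrepresentations are projective. The complement of the flat irreducible locus is the union of the sets $\cA_U=\{M:\delta_M(U)>0\}$ over all such $U$, and each $\cA_U$ is the closure of the orbit of a representation $M_U$. Moreover,
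\[
P^0(U)=\bigoplus_{i\in S}P_i,\qquad P^1(U)=\bigoplus_{j\in T}P_j,
\]
with an arrow $i\to j$ for all $i\in S$ and $j\in T$.

Since $Q$ is a tree, $S$ or $T$ is a single vertex. The coefficients of the map $P^1(U)\to P^0(U)$ are then non-zero and can be scaled to $1$, so $(S,T)$ determines $U$. Write $e_S=\sum_{i\in S}e_i$, and similarly for other vectors and sets. Let $\Phi_M:\bigoplus_{i\in S}M_i\to\bigoplus_{j\in T}M_j$ be the block matrix formed by the arrows. Then $[U,M]=d_S-\rk\Phi_M$ and $[U,I]=f_S-f_T$, so
\[
\cA_U=\{M:\rk\Phi_M\le\rho\},\qquad\rho=e_S+f_T-1 .
\]
The following answers the two questions of \cite[\S5]{CFR26}.

\begin{thm}
For every almost projective $U$ we have $\dim\Gr_\be(M_U)=[P,I]$. The sets $\cA_U$ are precisely the irreducible components of the complement of the flat irreducible locus.
\end{thm}

\begin{proof}
Form a quiver $\widehat Q$ by replacing the arrows from $S$ to $T$ with a new vertex $0$ and arrows $i\to0\to j$ for $i\in S$ and $j\in T$. Extend $\bd$ to $\widehat\bd$ by $\widehat d_0=\rho$. Composition maps the representation space of $\widehat Q$ onto $\cA_U$, so a general representation $\widehat M$ maps into the orbit of $M_U$.

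Let $N\in\Gr_\be(M_U)$. In $\widehat M_0$, the image of $\bigoplus_{i\in S}N_i$ has dimension at most $e_S$. It is contained in the preimage of $\bigoplus_{j\in T}N_j$, which has dimension at least $\rho-f_T=e_S-1$. So $N$ extends to a subrepresentation of $\widehat M$ whose dimension vector $\widehat\be$ has $\widehat e_0\in\{e_S-1,e_S\}$. In both cases
\[
\langle\widehat\be,\widehat\bd-\widehat\be\rangle_{\widehat Q}=c+(e_S-\widehat e_0)(f_T-\rho+\widehat e_0)=c .
\]
The universal quiver Grassmannian of $\widehat Q$ is irreducible, and its dimension exceeds that of the representation space by this number. Hence $\Gr_{\widehat\be}(\widehat M)$ is empty or has dimension $c$. The images of these two Grassmannians cover $\Gr_\be(M_U)$, which proves the first claim.

For the second claim, let $U^*\not\cong U$ be almost projective, with data $(S^*,T^*)$ and matrix $\Phi^*_M$. We must show $\cA_U\not\subset\cA_{U^*}$. As $M$ runs over $\cA_U$, the only constraint on $\Phi^*_M$ is that its block from $S\cap S^*$ to $T\cap T^*$ has rank at most $\rho$. So its maximal rank is
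\[
\min\big(d_{S^*},\ d_{T^*},\ \rho+d_{S^*\setminus S}+d_{T^*\setminus T}\big).
\]
The first two numbers are at least $e_{S^*}+f_{T^*}$ by \eqref{eq:ab}. The third exceeds $e_{S^*}+f_{T^*}$ by
\[
e_{S\setminus S^*}+f_{T\setminus T^*}+f_{S^*\setminus S}+e_{T^*\setminus T}-1,
\]
which is non-negative because $(S,T)\ne(S^*,T^*)$. Hence $M_U\notin\cA_{U^*}$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $Q$ be $1\to2\to\dots\to m$ with $m\ge2$, and let $P=P_1$ and $I=I_m$. All spaces $M_i$ are two-dimensional, and $c=1$. The only admissible representation is $P_1/P_m$. So $\Gr_\be(M)$ is a curve if and only if the composite map $M_1\to M_m$ is non-zero, and it is an irreducible curve if and only if this map is invertible.
\end{example}

\begin{example}\label{exD}
Let $Q$ be of type $D_4$, with arrows from $1$, $3$ and $4$ to $2$. Let $P=\bigoplus_iP_i$ and $I=\bigoplus_iI_i$. Then $\be=(1,4,1,1)$, $\bd=(3,5,3,3)$ and $c=7$. Every non-projective indecomposable is admissible except $I_2$, for which $[I_2,S_2]^1=2>b_2$. Take the representation
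\[
M=P_1\oplus P_3\oplus P_4\oplus\bigoplus_iS_i^2
\]
from \cite[\S5]{FedFe25}. Its three maps have rank one and independent images. So $\Gr_\be(M)$ is given in $\mathbb P^4\times(\mathbb P^2)^3$ by equations $\lambda_iv_i=0$ for $i=1,3,4$. Here the $\lambda_i$ are distinct coordinates on $\mathbb P^4$, and $v_i$ is a coordinate on the corresponding plane. Hence $\dim\Gr_\be(M)=7$.

However, $[I_2,M]=6=[I_2,I]+2$. Dually, the non-injective representation $X=\tau I_2$, of dimension vector $(1,2,1,1)$, satisfies $[M,X]=7=[P,X]+2$. So the criterion conjectured in \cite[\S1]{FedFe25} for type $D$ is false as stated.
\end{example}

\begin{example}
Theorem \ref{B} fails for every acyclic quiver that is not a union of Dynkin quivers. Such a quiver has a representation $H\ne0$ whose dimension vector $\bh$ satisfies $\langle\bh,\bh\rangle\le0$. Choose $P\twoheadrightarrow H\hookrightarrow I$, and let $M=P\oplus I$. A point $N\in\Gr_\be(M)$ with $\bdim(N\cap I)=\bh$ amounts to a choice of $K\in\Gr_{\be-\bh}(P)$, of $H'\in\Gr_\bh(I)$, and of a map $K\to I/H'$. These points form a set of dimension at least
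\[
\langle\be-\bh,\bh\rangle+\langle\bh,\bff-\bh\rangle+\langle\be-\bh,\bff-\bh\rangle=c-\langle\bh,\bh\rangle\ge c .
\]
This set is disjoint from the open subset $\{N\cap I=0\}\cong\Hom_Q(P,I)$. So $\Gr_\be(P\oplus I)$ is not irreducible of dimension $c$.
\end{example}

\end{document}
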